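# A short proof that extended double covers preserve series-parallel completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucaud, Naserasr and Xu proved that if a $g$-wide signed graph is complete for the class of signed $K_4$-minor-free graphs, then so is its extended double cover. We give a short, self-contained proof. It rests on a greedy switching rule: eliminate a vertex with at most two neighbours and, when restoring it, make its shortest edge positive. This rule gives a bound that is one less than needed, and parity supplies the missing unit.

## 1. The theorem

Graphs are finite and may have loops and parallel edges, which form cycles of length 1 and 2. Section 4 checks that restricting to simple connected graphs, as in [5], gives the same theorem.

A *signed graph* has a sign $\pm1$ on each edge. The sign of a walk is the product of the signs of its edges. *Switching* at a vertex reverses the signs of the non-loop edges at that vertex; it preserves the sign of every closed walk. A *homomorphism* $G\to B$ maps vertices to vertices and edges to edges, preserving incidences and the signs of closed walks.

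Closed walks have four types, according to their sign and the parity of their length. Write $G\succeq B$ if, for each type, the shortest nontrivial closed walk of that type in $G$ is at least as long as the shortest in $B$. The length is taken to be $\infty$ if there is no such walk. This condition is necessary for $G\to B$. The signed graph $B$ is *$\mathcal{SP}$-complete* if $G\to B$ for every $K_4$-minor-free signed graph $G\succeq B$.

A signed graph $G$ is *$g$-wide* if $G\succeq C_{-g}$, where $C_{-g}$ is a negative cycle of length $g$. Equivalently:

> Every positive closed walk has even length, and every negative closed walk has length in $\{g,g+2,g+4,\dots\}$.

The edges of a closed walk split into cycles and edges traversed back and forth. Hence it suffices to check this condition on cycles. For the same reason, every negative closed walk contains a negative cycle.

Let $B$ have signature $\pi$. Its *extended double cover* $\mathrm{EDC}(B)$, introduced in [7], has vertex set $V(B)\times\{\pm1\}$ and the following edges:

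- a negative edge from $(x,1)$ to $(x,-1)$, for each vertex $x$ of $B$;
- a positive edge from $(x,\varepsilon)$ to $(y,\pi(e)\varepsilon)$, for each edge $e=xy$ of $B$ and each $\varepsilon=\pm1$.

**Theorem** (Foucaud, Naserasr and Xu [5]). *Let $g$ be a positive integer. If a $g$-wide signed graph $B$ is $\mathcal{SP}$-complete, then so is $\mathrm{EDC}(B)$.*

### Previous proofs

The proof in [5] uses a characterization of $\mathcal{SP}$-completeness due to Beaudou, Foucaud and Naserasr [1, 2]. This asks for a weighted distance graph in which every edge extends to every admissible weighted triangle. The authors compute signed distances in $\mathrm{EDC}(B)$ and verify the extension property by a case analysis.

The shortest earlier route that I know uses the method of Chen, Naserasr and Sarti [3, Section 7], which was developed for planar graphs and other minor-closed classes. A homomorphism to the signed projective cube $\mathrm{SPC}(g)$ is equivalent to a partition of the edges into $g+1$ sets, each of which is the negative edge set of some switching [6]. One contracts one of these sets, maps the result to $B$, and lifts the map to $\mathrm{EDC}(B)$.

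That route needs as input the theorem that $\mathrm{SPC}(g)$ is $\mathcal{SP}$-complete. This is proved in [1] for even $g$ and in [2] for odd $g$. Both proofs again use the weighted-triangle characterization, together with distance calculations in the cube.

### What is new

The new ingredient is the switching lemma of Section 2. Its proof is an induction with a single inequality, and it replaces both the characterization and the projective cube theorem. It produces one suitable switching directly, without constructing a partition into $g+1$ of them. The contraction and lifting in Section 3 follow the approach above; I prove them in full but do not claim them as new.

The resulting proof treats both parities together and uses no distance graphs, admissible triples or cubes. The projective cube theorem becomes a corollary. The only external result used is the following textbook fact.

**Fact** (Dirac [4]). *Every nonempty loopless $K_4$-minor-free graph has a vertex with at most two neighbours.*

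## 2. The switching lemma

For the sake of the induction, give each edge $e$ a length $\ell(e)\ge1$. Define its *cost* to be $\ell(e)$ if $e$ is positive and $\ell(e)-1$ if $e$ is negative. Lengths and costs of paths and cycles are sums over their edges. Costs are nonnegative. When all lengths are 1, the cost of a cycle is its number of positive edges.

**Lemma.** *Let $G$ be a loopless $K_4$-minor-free signed graph with edge lengths at least $1$, in which every negative cycle has length at least $k$. Then $G$ can be switched so that every negative cycle has cost at least $k-2$.*

*Proof.* We use induction on the number of vertices, the empty graph being trivial. Let $v$ be a vertex with at most two neighbours. Form $G'$ from $G-v$ by adding, for each two-edge path with middle vertex $v$ and distinct ends, a *shortcut* edge with the same ends, length and sign as that path.

The graph $G'$ is loopless and, up to parallel edges, is a minor of $G$. Each negative cycle of $G'$ expands to a negative closed walk of $G$ of the same length, so it has length at least $k$.

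Switch $G'$ as given by induction, and switch $G$ at the same vertices. Then, unless $v$ is isolated, choose a shortest edge $e$ at $v$ and switch at $v$, if necessary, to make $e$ positive. Each shortcut still has the sign of its path.

Let $C$ be a negative cycle of $G$. If $C$ has only two edges, then exactly one is negative, so its cost is at least $k-1$. Assume that $C$ has at least three edges.

Suppose that $C$ has at most one negative edge at $v$. Replace its two-edge path through $v$, if it has one, by the shortcut. This gives a negative cycle of $G'$ of the same cost, and that cost is at least $k-2$.

Otherwise $C$ has two negative edges $f,f'$ at $v$, one to each neighbour of $v$. One of them, say $f$, is parallel to the positive edge $e$. Thus $e$ and $f$ form a negative cycle, and by the choice of $e$,
$$
\ell(f)+\ell(f')\ \ge\ \ell(f)+\ell(e)\ \ge\ k .
$$
So $f$ and $f'$ alone cost at least $k-2$. ∎

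## 3. Proof of the theorem

Let $G$ be a $K_4$-minor-free signed graph with $G\succeq\mathrm{EDC}(B)$. We must show that $G\to\mathrm{EDC}(B)$.

Take a closed walk of $\mathrm{EDC}(B)$ with $m$ negative edges, counted with multiplicity. Omit these edges and project the others to $B$. Since the second coordinate returns to its initial value, the result is a closed walk of sign $(-1)^m$. Its length is therefore even if $m$ is even, and lies in $\{g,g+2,\dots\}$ if $m$ is odd. Adding back the $m$ edges shows that $\mathrm{EDC}(B)$ is $(g+1)$-wide. Hence $G$ is $(g+1)$-wide, and in particular loopless.

If $B$ has no negative cycle, then $m$ is always even. All closed walks of $\mathrm{EDC}(B)$, and hence of $G$, are then positive and even, so $G$ maps to any single edge.

Otherwise we may take $g$ to be the length of a shortest negative cycle of $B$, since $B$ is also $g$-wide for this value. Then $C_{-g}\succeq B$, so every $g$-wide $K_4$-minor-free signed graph maps to $B$.

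**Switch.** Apply the lemma to $G$ with all lengths 1 and $k=g+1$. After switching, each negative cycle has at least $g-1$ positive edges. Such a cycle has length congruent to $g+1$ modulo 2 and an odd number of negative edges. So its number of positive edges is congruent to $g$, and is therefore at least $g$. A positive cycle has even length and an even number of negative edges. Thus:

> $(*)$ The number of positive edges in a cycle of $G$ is even if the cycle is positive, and lies in $\{g,g+2,\dots\}$ if the cycle is negative.

**Contract.** Let $N$ be the set of negative edges of $G$. An odd cycle in $N$ would be a negative cycle with no positive edge, contrary to $(*)$ and $g\ge1$. So there is a map $t:V(G)\to\{\pm1\}$ with $t(u)t(v)=-1$ for every edge $uv\in N$.

Let $H$ be the $K_4$-minor-free graph obtained by contracting $N$. Its vertices are the components of $(V(G),N)$, and we write $[v]$ for the component containing $v$. Its edges are the positive edges of $G$. Give each such edge $uv$ the sign $t(u)t(v)$ in $H$.

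Every cycle $D$ of $H$ is the set of positive edges of a cycle $C$ of $G$, obtained by joining consecutive edges of $D$ by paths inside the components. The product of $t(u)t(v)$ over all edges $uv$ of $C$ is 1. Hence the sign of $D$ in $H$ is $(-1)^{|E(C)\cap N|}$, which is the sign of $C$ in $G$. By $(*)$, $H$ is $g$-wide. So there is a homomorphism $\varphi:H\to B$.

**Lift.** Label each edge of $H$ by its own sign times the sign of its image under $\varphi$. These labels have product 1 along every closed walk. Fix a root in each component of $H$, and let $s(a)$ be the product of the labels along any walk from the root to $a$. Then each positive edge $e=uv$ of $G$ satisfies
$$
\pi(\varphi(e))=s([u])\,t(u)\cdot s([v])\,t(v). \tag{1}
$$
Define
$$
\Phi(v)=\bigl(\varphi([v]),\ s([v])\,t(v)\bigr).
$$
If $uv$ is a negative edge of $G$, then $[u]=[v]$ and $t(u)=-t(v)$, so a negative edge of $\mathrm{EDC}(B)$ joins $\Phi(u)$ to $\Phi(v)$. If $uv$ is positive, then by (1) a positive edge joins them. Thus $\Phi$ defines a homomorphism $G\to\mathrm{EDC}(B)$. ∎

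## 4. Conventions and a corollary

**Simple connected graphs.** In [5], graphs are simple and connected unless stated otherwise. For a $g$-wide $B$, testing $\mathcal{SP}$-completeness only on such graphs gives the same notion.

To see this, let $H\succeq B$. The components of $H$ can be mapped separately, parallel edges of equal sign can be merged, and $H$ has no positive loop. If $H$ is still not simple, then it has a negative cycle of length at most 2, and so does $B$. In that case $H\to B$ directly:

- If $B$ has a negative loop, then $g=1$. A closed walk of $H$ is negative exactly when its length is odd, so $H$ maps to the loop.
- If $B$ has a negative 2-cycle, then $g=2$ and $H$ is bipartite. Map its two sides to the two vertices of that cycle, and each edge to the edge of the same sign.

**The other formulation in [5].** The introduction of [5] states the theorem for connected signed graphs with no positive odd closed walk. Every such graph is $g$-wide for some $g$, so this formulation is covered. Indeed, two negative closed walks of different parities, joined by a path traversed twice, would form a positive odd closed walk.

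**Projective cubes.** The signed projective cubes are defined by $\mathrm{SPC}(1)=C_{-2}$ and $\mathrm{SPC}(d+1)=\mathrm{EDC}(\mathrm{SPC}(d))$; see [7].

**Corollary** (Beaudou, Foucaud and Naserasr [1, 2]). *For every $d\ge1$, $\mathrm{SPC}(d)$ is $\mathcal{SP}$-complete.*

*Proof.* The cycle $C_{-2}$ is 2-wide, and we have just seen that every 2-wide signed graph maps to it. Section 3 shows that the extended double cover of a $g$-wide $\mathcal{SP}$-complete signed graph is $(g+1)$-wide and $\mathcal{SP}$-complete. Apply induction on $d$. ∎

## References

1. L. Beaudou, F. Foucaud and R. Naserasr, Homomorphism bounds and edge-colourings of $K_4$-minor-free graphs, *J. Combin. Theory Ser. B* 124 (2017), 128–164. arXiv:1610.03999.
2. L. Beaudou, F. Foucaud and R. Naserasr, Homomorphism bounds of signed bipartite $K_4$-minor-free graphs and edge-colorings of $2k$-regular $K_4$-minor-free multigraphs, *Discrete Appl. Math.* 261 (2019), 40–51. arXiv:1811.03807.
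3. M. Chen, R. Naserasr and A. Sarti, Signed projective cubes, a homomorphism point of view, arXiv:2406.10814 (2024).
4. G. A. Dirac, A property of 4-chromatic graphs and some remarks on critical graphs, *J. London Math. Soc.* 27 (1952), 85–92.
5. F. Foucaud, R. Naserasr and R. Xu, Extended double covers and homomorphism bounds of signed graphs, *Electron. J. Combin.* 30(3) (2023), P3.31. arXiv:2110.14176. We follow the definitions of the arXiv version.
6. R. Naserasr, E. Rollová and É. Sopena, Homomorphisms of planar signed graphs to signed projective cubes, *Discrete Math. Theor. Comput. Sci.* 15(3) (2013), 1–12.
7. R. Naserasr, É. Sopena and T. Zaslavsky, Homomorphisms of signed graphs: an update, *European J. Combin.* 91 (2021), 103222.
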